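\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A short proof of the rigidity of\\ inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowers and Stephenson \cite{BS} conjectured that an inversive distance circle packing on a closed surface is determined by its combinatorial curvature. In Euclidean and hyperbolic background geometry this was proved by Guo \cite{Guo} and Luo \cite{Luo} for nonnegative inversive distances, and by Xu \cite{X1} for inversive distances in $(-1,+\infty)$ satisfying a structure condition. We give a short self-contained proof of Xu's theorem. It uses the cosine law, linear algebra of $3\times3$ matrices and calculus in one variable. It needs no description of the admissible space, no deformation argument and no energy function. The rigidity of the combinatorial $\alpha$-curvature follows as well.
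\end{abstract}

\section{Introduction}

\subsection{Background}

Thurston \cite{T} built cone metrics on triangulated surfaces from circles meeting at prescribed non-obtuse angles, and showed that the cone angles determine the radii, up to scaling in the Euclidean case. Bowers and Stephenson \cite{BS} replaced the intersection angle by the inversive distance, which also makes sense for disjoint circles, and conjectured that rigidity persists. For nonnegative inversive distances, the local statement is due to Guo \cite{Guo} and the global one to Luo \cite{Luo}. Zhou \cite{Z} treated obtuse angles under condition (\ref{structure}) below. Xu \cite{X1} then proved rigidity under this condition in the whole range $(-1,+\infty)$. These results concern Euclidean and hyperbolic geometry. The spherical analogue is false \cite{MS}.

The proofs in \cite{Guo,Luo,X1} follow the variational method of Colin de Verdi\`ere \cite{CdV} and have three steps.
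\begin{enumerate}
\item The admissible space of a face, consisting of the radii that give a nondegenerate triangle, is shown to be simply connected, and its boundary is described.
\item The Jacobian of the angles is shown to be symmetric and negative (semi-)definite. The angles are therefore the gradient of a locally concave energy.
\item The energy is extended to a concave function on a convex set by a theorem of Luo \cite{Luo}, which develops an idea of Bobenko, Pinkall and Springborn \cite{BPS}.
\end{enumerate}
The simplest earlier proof known to us is Xu's second proof \cite{X2}, later extended to other discrete conformal structures in \cite{X3}. It keeps the three steps. It replaces the long estimates of step 2 by a continuity argument on a six-dimensional space of radii and weights, whose connectedness is deduced from step 1.

The proof given here omits step 1 and replaces step 3 by a short lemma of calculus. For step 2 we argue at the given triangle, without deforming it. In the Euclidean case the sign of the Jacobian is read off from a trace and a determinant. In the hyperbolic case the Gram matrix of the vertices turns the Jacobian into a multiple of a matrix whose off-diagonal entries are simply $\cosh r_1$, $\cosh r_2$, $\cosh r_3$.

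For other approaches to the definiteness of such Jacobians, see Glickenstein \cite{G} and Doehrman--Glickenstein \cite{DG} in the Euclidean case, and Xu--Zheng \cite{XZ} for tetrahedra formed by spheres with non-obtuse intersection angles.

\subsection{Inversive distance circle packings}

Let $M$ be a closed connected surface with a triangulation $\mathcal T=\{V,E,F\}$ and a weight $I:E\to(-1,+\infty)$. Radii $r:V\to(0,+\infty)$ define edge lengths by
\begin{align}
l_{ij}^2&=r_i^2+r_j^2+2I_{ij}r_ir_j &&\text{(Euclidean case)},\label{lengthE}\\
\cosh l_{ij}&=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j &&\text{(hyperbolic case)}.\label{lengthH}
\end{align}
Since $I_{ij}>-1$, these lengths are positive for all radii. We call $r$ an \emph{inversive distance circle packing metric} if the strict triangle inequalities hold on every face. Its \emph{combinatorial curvature} $K_i$ at a vertex $i$ is $2\pi$ minus the sum of the inner angles at $i$. We use the usual coordinates
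\[
u_i=\ln r_i\quad\text{(Euclidean case)},\qquad u_i=\ln\tanh\frac{r_i}{2}\quad\text{(hyperbolic case)}.
\]
Our aim is to prove the main theorem of \cite{X1}.

\begin{theorem}[Xu \cite{X1}]\label{main}
Suppose that every face $\triangle ijk\in F$ satisfies
\begin{equation}\label{structure}
I_{ij}+I_{ik}I_{jk}\ge0,\qquad I_{ik}+I_{ij}I_{jk}\ge0,\qquad I_{jk}+I_{ij}I_{ik}\ge0 .
\end{equation}
\begin{description}
\item[(1)] Two Euclidean inversive distance circle packing metrics on $(M,\mathcal T,I)$ with the same combinatorial curvature are proportional.
\item[(2)] Two hyperbolic inversive distance circle packing metrics on $(M,\mathcal T,I)$ with the same combinatorial curvature are equal.
\end{description}
\end{theorem}

The same argument gives the second theorem of \cite{X1}. It concerns the \emph{combinatorial $\alpha$-curvature} $R_{\alpha,i}=K_ie^{-\alpha u_i}$, where $\alpha\in\R$.

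\begin{theorem}[Xu \cite{X1}]\label{alpha}
Assume (\ref{structure}), and let $\overline R:V\to\R$ satisfy $\alpha\overline R\le0$.
\begin{description}
\item[(1)] Two Euclidean inversive distance circle packing metrics with $\alpha$-curvature $\overline R$ are proportional. They are equal if $\alpha\overline R\not\equiv0$.
\item[(2)] Two hyperbolic inversive distance circle packing metrics with $\alpha$-curvature $\overline R$ are equal.
\end{description}
\end{theorem}

\begin{remark}
Everything we use is proved below, but several ingredients are borrowed. The factorization of the Jacobian through the edge lengths and its symmetry go back to \cite{CL,Guo}. The determinant computation in Lemma \ref{det}, and the fact that a face has at most one negative weight, are from \cite{X1}. The Euclidean determinant also appears in \cite{DG}. The extension of the angles by constants is from \cite{BPS,Luo}. The proof of Lemma \ref{segment} is the classical argument for Zygmund's monotonicity criterion, see \cite{Saks}. As far as we know, what is new is the way Lemmas \ref{defE} and \ref{defH} are proved, and the use of Lemma \ref{segment} in place of steps 1 and 3.
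\end{remark}

\subsection{Plan of paper}

Section \ref{secE} proves the Euclidean parts of Theorems \ref{main} and \ref{alpha}, and Section \ref{secH} proves the hyperbolic parts. Lemmas \ref{det} and \ref{segment} serve both geometries. Condition (\ref{structure}) is assumed throughout.

\section{Euclidean inversive distance circle packings}\label{secE}

\subsection{Euclidean packing metrics for a single triangle}\label{singleE}

When working on one face, we label its corners $1,2,3$ and let $i,j,k$ stand for these labels in any order. We write $l_i$ and $I_i$ for the length and weight of the side opposite to $i$, and $\theta_i$ for the angle at $i$. Condition (\ref{structure}) then reads $\gamma_i:=I_i+I_jI_k\ge0$. It enters the proof only through the following lemma.

\begin{lemma}\label{det}
For $x\in\R^3_{>0}$, let $N(x)$ be the $3\times3$ matrix with $N_{ii}=0$ and $N_{ij}=x_j+I_ix_k$. Then $\det N(x)>0$, and at least five of the six off-diagonal entries of $N(x)$ are positive.
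\end{lemma}

\begin{proof}
Expanding, and using $\prod_i(1+I_i)=1+I_1I_2I_3+\sum_i\gamma_i$, we get
\begin{align*}
\det N&=N_{12}N_{23}N_{31}+N_{13}N_{21}N_{32}\\
&=2x_1x_2x_3(1+I_1I_2I_3)+\sum_i\gamma_ix_i(x_j^2+x_k^2)\\
&=2x_1x_2x_3\prod_i(1+I_i)+\sum_i\gamma_ix_i(x_j-x_k)^2>0 .
\end{align*}
Since $(I_i+I_j)(1+I_k)=\gamma_i+\gamma_j\ge0$, at most one weight is negative. So the off-diagonal entries in two of the rows are positive. The remaining row has a positive entry too, because $N_{ij}+N_{ik}=(1+I_i)(x_j+x_k)>0$.
\end{proof}

Let $\mathcal U^E\subset\R^3$ be the open set of those $u=(u_1,u_2,u_3)$ for which $l_1,l_2,l_3$ satisfy the strict triangle inequalities. The angle map $\theta=(\theta_1,\theta_2,\theta_3)$ is smooth on $\mathcal U^E$. Extend $\arccos$ continuously to $\R$, by $\pi$ on $(-\infty,-1]$ and by $0$ on $[1,+\infty)$. Then the cosine law
\begin{equation}\label{extE}
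\theta_i=\arccos\frac{l_j^2+l_k^2-l_i^2}{2l_jl_k}
\end{equation}
extends $\theta$ continuously to all $u\in\R^3$. If $l_i\ge l_j+l_k$, it gives $\theta_i=\pi$ and $\theta_j=\theta_k=0$. Hence $\theta$ takes at most three values outside $\mathcal U^E$.

\subsection{Infinitesimal rigidity of Euclidean packings}

Write $\one=(1,1,1)^T$.

\begin{lemma}[\cite{Guo,X1}]\label{defE}
At every point of $\mathcal U^E$, the Jacobian $\Lambda=(\partial\theta_i/\partial u_j)$ satisfies $v^T\Lambda v<0$ for all $v\in\R^3\setminus\R\one$.
\end{lemma}

\begin{proof}
Let $A=l_jl_k\sin\theta_i>0$ be twice the area. Differentiating the cosine law and using $l_j-l_k\cos\theta_i=l_i\cos\theta_k$ gives
\[
A\,d\theta_i=l_i\,(dl_i-\cos\theta_k\,dl_j-\cos\theta_j\,dl_k).
\]
Thus $A\Lambda=PB$, where $P_{ii}=l_i^2$, $P_{ij}=-l_il_j\cos\theta_k$, and $B$ is the Jacobian of $(\ln l_1,\ln l_2,\ln l_3)$ with respect to $u$. By (\ref{lengthE}),
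\[
B_{ii}=0,\qquad B_{ij}=\frac{r_j(r_j+I_ir_k)}{l_i^2}=\frac{l_i^2+r_j^2-r_k^2}{2l_i^2}.
\]
So $\tr B=0$ and $B\one=\one$. Also $\det B>0$ by Lemma \ref{det}, since $B$ is obtained from $N(r)$ by multiplying rows and columns by positive numbers. The matrix $PB$ is symmetric, because
\begin{align*}
4(PB)_{ij}&=2(l_i^2+r_j^2-r_k^2)-\frac{(l_k^2+l_i^2-l_j^2)(l_k^2+r_j^2-r_i^2)}{l_k^2}\\
&=l_i^2+l_j^2-l_k^2+r_i^2+r_j^2-2r_k^2+\frac{(l_i^2-l_j^2)(r_i^2-r_j^2)}{l_k^2}.
\end{align*}

Now $P$ is the Gram matrix of the three cyclically oriented side vectors, which span the plane and sum to zero. It therefore defines a positive definite inner product on $\R^3/\R\one$. On this plane $B$ induces a self-adjoint operator with trace $\tr B-1=-1$ and determinant $\det B>0$. Its two eigenvalues are real, with negative sum and positive product, so both are negative. Hence $v^TPBv<0$ for $v\notin\R\one$.
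\end{proof}

\subsection{Global rigidity of Euclidean packings}

The segment between two points of $\mathcal U^E$ may leave $\mathcal U^E$. The next lemma shows that this does no harm, whatever the shape of $\mathcal U^E$.

\begin{lemma}\label{segment}
Let $U\subset X\subset\R^n$, with $U$ open and $X$ convex. Let $f:X\to\R^n$ be continuous, differentiable on $U$, and such that $f(X\setminus U)$ is finite. Let $u,u'\in U$ and $v=u'-u$. If $v^T(Df)v<0$ on $U$, then
\[
v\cdot\bigl(f(u')-f(u)\bigr)<0 .
\]
\end{lemma}

\begin{proof}
The function $g(t)=v\cdot f(u+tv)$ is continuous on $[0,1]$, and $g'(t)<0$ whenever $u+tv\in U$. At all other times its value lies in a finite set $Y$.

Suppose that $g(a)<g(b)$ for some $a<b$. Choose $y\notin Y$ with $g(a)<y<g(b)$, and let $\tau$ be the last time in $[a,b]$ at which $g=y$. Then $u+\tau v\in U$, so $g'(\tau)<0$. But $\tau<b$ and $g>y$ on $(\tau,b]$, a contradiction. Hence $g$ is nonincreasing. Since $g'(0)<0$, it follows that $g(1)<g(0)$.
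\end{proof}

Theorem \ref{main}(1) is an immediate consequence of the following inequality.

\begin{theorem}\label{monoE}
Let $r,r'$ be Euclidean inversive distance circle packing metrics on $(M,\mathcal T,I)$, with coordinates $u,u'$ and curvatures $K,K'$. If $r$ and $r'$ are not proportional, then
\begin{equation}\label{mono}
\sum_{i\in V}(K_i'-K_i)(u_i'-u_i)>0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $v=u'-u$. For a face $\sigma$, let $v_\sigma\in\R^3$ list the values of $v$ at its corners, and let $\theta_\sigma,\theta'_\sigma\in\R^3$ list its angles in the two metrics. By the definition of the curvature,
\begin{equation}\label{sum}
\sum_{i\in V}(K_i'-K_i)v_i=-\sum_{\sigma\in F}v_\sigma\cdot(\theta'_\sigma-\theta_\sigma).
\end{equation}
If $v_\sigma\in\R\one$, the two triangles are similar and $\theta'_\sigma=\theta_\sigma$. Otherwise, by Lemma \ref{defE}, we can apply Lemma \ref{segment} to the map (\ref{extE}) with $X=\R^3$ and $U=\mathcal U^E$. This gives $v_\sigma\cdot(\theta'_\sigma-\theta_\sigma)<0$. The second case occurs for some face, because $v$ is not constant and $M$ is connected.
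\end{proof}

\subsection{Rigidity of $\alpha$-curvature in Euclidean background geometry}

\begin{proof}[Proof of Theorem \ref{alpha}(1)]
Let $r$ and $r'$ have $\alpha$-curvature $\overline R$. The function $t\mapsto\overline R_ie^{\alpha t}$ is nonincreasing, so
\begin{equation}\label{sign}
(K_i'-K_i)(u_i'-u_i)=\bigl(\overline R_ie^{\alpha u_i'}-\overline R_ie^{\alpha u_i}\bigr)(u_i'-u_i)\le0\qquad\text{for all }i\in V.
\end{equation}
By Theorem \ref{monoE}, $r$ and $r'$ are proportional, and so $K'=K$. If $\alpha\overline R_i\ne0$ for some $i$, then $K_i'=K_i$ gives $u_i'=u_i$, and hence $r'=r$.
\end{proof}

\section{Hyperbolic inversive distance circle packings}\label{secH}

\subsection{Hyperbolic packing metrics for a single triangle}

We keep the conventions of Section \ref{singleE} and abbreviate
\[
C_i=\cosh r_i,\qquad S_i=\sinh r_i,\qquad c_i=\cosh l_i,\qquad s_i=\sinh l_i .
\]
The coordinates $u$ of a face now range over the convex set $\R^3_{<0}$, and $dr_i=S_i\,du_i$. Let $\mathcal U^H\subset\R^3_{<0}$ be the open set on which the strict triangle inequalities hold. The angle map $\theta$ is smooth there. With $\arccos$ extended as before, the cosine law
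\begin{equation}\label{extH}
\theta_i=\arccos\frac{c_jc_k-c_i}{s_js_k}
\end{equation}
extends $\theta$ continuously to $\R^3_{<0}$. Again $l_i\ge l_j+l_k$ gives $\theta_i=\pi$ and $\theta_j=\theta_k=0$, so $\theta$ takes at most three values outside $\mathcal U^H$.

\subsection{Infinitesimal rigidity of hyperbolic packings}

\begin{lemma}[\cite{Guo,X1}]\label{defH}
At every point of $\mathcal U^H$, the Jacobian $\Lambda=(\partial\theta_i/\partial u_j)$ is symmetric and negative definite.
\end{lemma}

\begin{proof}
Put $A=s_js_k\sin\theta_i>0$, which is independent of $i$ by the sine law. Differentiating the cosine law and using $s_jc_k-c_js_k\cos\theta_i=s_i\cos\theta_k$ gives
\begin{equation}\label{dcos}
A\,d\theta_i=s_i\,(dl_i-\cos\theta_k\,dl_j-\cos\theta_j\,dl_k).
\end{equation}
Let $G$ be the symmetric matrix with $G_{ii}=1$ and $G_{ij}=c_k$. Up to sign, it is the Gram matrix of the vertices in the hyperboloid model. By the cosine law, its adjugate and determinant are given by
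\begin{gather*}
(\adj G)_{ii}=-s_i^2,\qquad(\adj G)_{ij}=c_ic_j-c_k=s_is_j\cos\theta_k,\\
\det G=s_1^2s_2^2-(c_1c_2-c_3)^2=A^2 .
\end{gather*}
So (\ref{dcos}) says that $A\Lambda=-(\adj G)B$, where $B$ has entries $s_i^{-1}\partial l_i/\partial u_j$. By (\ref{lengthH}),
\[
B_{ii}=0,\qquad B_{ij}=\frac{C_jC_k}{s_i^2}\,(\tanh r_j+I_i\tanh r_k)\,S_j=\frac{c_iC_j-C_k}{s_i^2}.
\]
Thus $B$ is obtained from $N(\tanh r_1,\tanh r_2,\tanh r_3)$ by multiplying rows and columns by positive numbers. By Lemma \ref{det}, $\det B>0$ and at least five off-diagonal entries of $B$ are positive.

Put $W=BG$. Then $G\Lambda G=-AW$, so it suffices to prove that $W$ is symmetric and positive definite. Its entries are
\[
W_{ii}=c_kB_{ij}+c_jB_{ik},\qquad W_{ij}=B_{ij}+c_iB_{ik}=C_k .
\]
Hence $W$ is symmetric, and $\det W=A^2\det B>0$. It remains to find a plane on which $W$ is positive definite. Then $W$ has two positive eigenvalues, and the determinant makes the third positive as well.

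Label the corners so that $l_3$ is a longest side. Then
\[
p:=c_1c_3-c_2>0,\qquad q:=c_2c_3-c_1>0 .
\]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$.

\emph{Case 1: $B_{12}$ and $B_{21}$ are both positive.} We have
\[
c_1W_{11}-c_2W_{12}=pB_{12}>0,\qquad c_2W_{22}-c_1W_{21}=qB_{21}>0 .
\]
As $W_{12}=W_{21}=C_3>0$, this gives $W_{11}>0$ and $W_{11}W_{22}>W_{12}^2$. So $W$ is positive definite on the plane spanned by $e_1$ and $e_2$.

\emph{Case 2: one of $B_{12},B_{21}$ is not positive.} Then $B_{13},B_{23},B_{31},B_{32}$ are positive. Let $n=(p,q,-s_3^2)^T$ be the third column of $\adj G$. Since $Gn=A^2e_3$, we have $Wn=A^2(B_{13},B_{23},0)^T$. Therefore
\[
e_3^TWn=0,\qquad n^TWn=A^2(pB_{13}+qB_{23})>0,\qquad W_{33}=c_2B_{31}+c_1B_{32}>0 .
\]
So $W$ is positive definite on the plane spanned by $e_3$ and $n$.
\end{proof}

\subsection{Global rigidity of hyperbolic packings}

Theorem \ref{main}(2) is an immediate consequence of the following counterpart of Theorem \ref{monoE}.

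\begin{theorem}\label{monoH}
Inequality (\ref{mono}) holds for any two distinct hyperbolic inversive distance circle packing metrics $r,r'$ on $(M,\mathcal T,I)$.
\end{theorem}

\begin{proof}
Put $v=u'-u$ and use the identity (\ref{sum}) again. A face with $v_\sigma=0$ contributes nothing. If $v_\sigma\ne0$, then by Lemma \ref{defH} we can apply Lemma \ref{segment} to the map (\ref{extH}) with $X=\R^3_{<0}$ and $U=\mathcal U^H$. This gives $v_\sigma\cdot(\theta'_\sigma-\theta_\sigma)<0$. There is such a face because $r\ne r'$.
\end{proof}

\subsection{Rigidity of $\alpha$-curvature in hyperbolic background geometry}

\begin{proof}[Proof of Theorem \ref{alpha}(2)]
Two hyperbolic metrics with $\alpha$-curvature $\overline R$ satisfy (\ref{sign}), for the same reason as in the Euclidean case. By Theorem \ref{monoH} they are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. A. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

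\bibitem{BS} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and Bely\u{\i} maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004), no. 805.

\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem{DG} T. Doehrman, D. Glickenstein, \emph{Determinant of the finite volume Laplacian}, arXiv:2108.07308.

\bibitem{G} D. Glickenstein, \emph{Discrete conformal variations and scalar curvature on piecewise flat two and three dimensional manifolds}, J. Differential Geom. 87 (2011), arXiv:0906.1560.

\bibitem{Guo} R. Guo, \emph{Local rigidity of inversive distance circle packing}, Trans. Amer. Math. Soc. 363 (2011), 4757--4776, arXiv:0903.1401.

\bibitem{Luo} F. Luo, \emph{Rigidity of polyhedral surfaces, III}, Geom. Topol. 15 (2011), 2299--2319, arXiv:1010.3284.

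\bibitem{MS} J. Ma, J.-M. Schlenker, \emph{Non-rigidity of spherical inversive distance circle packings}, Discrete Comput. Geom. 47 (2012), 610--617, arXiv:1105.1469.

\bibitem{Saks} S. Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, 1937.

\bibitem{T} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, Chapter 13.

\bibitem{X1} X. Xu, \emph{Rigidity of inversive distance circle packings revisited}, Adv. Math. 332 (2018), 476--509, arXiv:1705.02714.

\bibitem{X2} X. Xu, \emph{A new proof of Bowers-Stephenson conjecture}, Math. Res. Lett. 28 (2021), arXiv:1904.11127.

\bibitem{X3} X. Xu, \emph{Rigidity of discrete conformal structures on surfaces}, arXiv:2103.05272.

\bibitem{XZ} X. Xu, C. Zheng, \emph{Geometric positivity and local rigidity of Thurston sphere packings on 3-manifolds}, arXiv:2612.24690.

\bibitem{Z} Z. Zhou, \emph{Circle patterns with obtuse exterior intersection angles}, arXiv:1703.01768.

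\end{thebibliography}

\end{document}
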